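\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Order of the doping transitions of checkerboard solids in the
extended boson Hubbard model -- a rigorous strong coupling study}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how the charge density wave (CDW) plateaus of the extended
boson Hubbard model end when $zV>U$ and the hopping is small but
nonzero. Hole doping of the CDW II state has been regarded as a
first-order transition. We prove that it is continuous when $zV/U$
exceeds an algebraic threshold, which is $1.2244\ldots$ on the cubic
lattice and $1.3727\ldots$ on the square lattice. The plateau then ends
exactly where the one-hole gap closes, and in three dimensions the
density leaves it linearly. The threshold is sharp: below it the plateau
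ends while that gap is still open. Near the threshold on the cubic
lattice we derive a tricritical equation of state, whose scaling
function has a jump on one side. Every higher CDW state has its own
threshold, whereas particle doping is continuous for all $zV>U$. The
proofs control all orders in the hopping and use no cutoff on the
occupation numbers.
\end{abstract}
\maketitle

\section{Introduction}

Bosons on a lattice can crystallize when they repel each other on
neighboring sites. Whether a doped crystal stays homogeneous or phase
separates is a basic question about such systems, since a dilute
supersolid of vacancies or interstitials requires the first alternative.
The simplest setting for this question is the extended boson Hubbard
(EBH) model,
\begin{eqnarray}\label{hmt}
H&=&-t\sum_{\langle x,y\rangle}(b^\dagger_xb_y+b^\dagger_yb_x)
+\frac U2\sum_xn_x(n_x-1)\nonumber\\
&&+V\sum_{\langle x,y\rangle}n_xn_y-\mu\sum_xn_x ,
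\end{eqnarray}
with $t,U,V>0$, on the hypercubic lattice of dimension $d\ge2$ and
coordination number $z=2d$. For $zV>U$ its solids at small $t$ are the
charge density wave (CDW) states $(m,0)$, with $m$ bosons on each site
of one sublattice. The states $(1,0)$ and $(2,0)$ are called CDW I and
CDW II.

Xi \textit{et al.} \cite{xi} obtained the phase diagram on the cubic
lattice by quantum Monte Carlo (QMC) simulation at $U=40t$. For $zV>U$
they found that CDW I turns continuously into a supersolid, which enters
CDW II through a first-order transition. They attributed the latter to
domain walls. Sengupta \textit{et al.} \cite{sengupta} had seen the same
sequence on the square lattice, and had argued at strong coupling that
hole-doped CDW II phase separates for $zV>U$. Ohgoe \textit{et al.}
\cite{ohgoe2d} could not resolve a jump on the square lattice at
$zV/U=1.5$. They left the order open, but took the steepening of the
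density curve at small $t$ as a sign of a first-order transition.
Further QMC and Gutzwiller phase diagrams are given in
Refs.~\cite{yamamoto,ohgoe3d,iskin,kimura}.

On the analytical side, the lobe boundaries have been expanded in $t$
under the assumption that the transitions are continuous \cite{if}.
Quantum Pirogov-Sinai theory proves the stability of incompressible
phases of this model \cite{bku}. It does not reach the edges of the
lobes, where the classical ground states are infinitely degenerate.

In this article we treat these edges rigorously, and find that the
accepted strong coupling picture holds at most in a window of $zV/U$.
Holes in CDW II attract for $1<zV/U<r_1$ and repel for $zV/U>r_1$, where
$r_1$ is given by a cubic equation. In the repulsive range the
transition is continuous at every sufficiently small fixed $t$. No
finite order of perturbation theory can show this, because a jump could
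be smaller than the neglected terms. We therefore decouple the solid and
its one-defect states to all orders.

The method builds on the local unitary transformations of Datta
\textit{et al.} \cite{dffr} and on the rapidly convergent iteration of
Bravyi, Hastings and Michalakis \cite{bhm}. What we add is a bound on
the remainder relative to a \emph{gapless} operator, in the presence of
two crystal orientations and unbounded occupations. Our lower bounds for
the dilute defects use localization in cubes, as in Ref.~\cite{ly}. The
cubic energy function of a Bose gas near zero scattering length is known
from continuum physics \cite{bulgac,zwerger}, and the leading energy of
a continuum gas with three-body repulsion was proved in Ref.~\cite{nrt}.
Here that function is derived from Eq.~\eqref{hmt}.

Section~\ref{sec:pd} states the results on the phase diagram.
Section~\ref{sec:red} reduces the model to a hard-core lattice gas, and
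Sec.~\ref{sec:dens} derives the particle density from it. We conclude in
Sec.~\ref{sec:con}.

\section{Phase Diagram for $zV>U$}
\label{sec:pd}

We set $V=1$, so that $0<U<z$, and fix an integer $n\ge1$. The lattice
is a torus of even side $L$. The letters $c,C$ denote positive constants
that may change from line to line and do not depend on $t$ or $L$.

\subsection{Classical case}

The states $(n,0)$ and $(n+1,0)$ meet at $\mu=nU$. Up to a constant,
$H=H_0+tT-(\mu-nU)N$, where $tT$ is the hopping term, $N$ is the
particle number, and $H_0=\sum_{\langle x,y\rangle}h_{xy}$ with
\begin{eqnarray}\label{bond}
h_{xy}&=&\frac U{2z}(n_x+n_y-n)(n_x+n_y-n-1)\nonumber\\
&&+(1-U/z)\,n_xn_y .
\end{eqnarray}
Thus $h_{xy}=0$ if one end of the bond is empty and the other holds $n$
or $n+1$ bosons. Otherwise $h_{xy}\ge\Delta$ for a constant $\Delta>0$,
and we call the bond \emph{broken}. A configuration on a box or on the
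torus is \emph{checkered} if it has no broken bond. One sublattice is
then empty, and the other carries an arbitrary pattern of $n$ and $n+1$.
A domain wall must break bonds, so it costs an energy of order one per
unit area. This differs from the lower edge of CDW I, where walls cost
no classical energy.

We treat two cases together. For \emph{particle doping} (upper signs)
the reference solid has $m=n$, and a defect is a site with $n+1$ bosons.
For \emph{hole doping} (lower signs) it has $m=n+1$, and a defect is a
site with $n$ bosons. Let $\nu_x$ be the projector on a defect at $x$,
and put
\[
Q=\pm(N-mL^d/2),\qquad \lambda=\pm(\mu-nU).
\]
On checkered configurations $Q$ counts the defects. The ground state
energy per site,
\[
\Omega(\lambda)=\lim_{L\to\infty}L^{-d}\inf\mathrm{spec}\,(H_0+tT-\lambda Q),
\]
is concave, and the density is given by $\pm(\rho-m/2)=-\Omega'(\lambda)$.
At a kink, our statements about $\rho$ apply to both one-sided values.

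\subsection{Case of small $t$}

We first compute the second-order energy, whose use is justified in
Sec.~\ref{sec:red}. The $z$ neighbors of a site $y$ form its
\emph{star}. Let $\Pi_y$ project on the configurations in which $y$ is
empty and all sites of its star hold $n$ or $n+1$ bosons. Let $k_y$ of
them hold $n+1$, and let $j_y$ of them be defects. Define
\[
a=n(z-U)-1>-1,\qquad a'=a+U\ge z-1 .
\]

A boson that hops to $y$ from a site with $n$ bosons raises the energy
by $k_y+a'$, and must return to the same site. One that comes from a
site with $n+1$ bosons raises it by $k_y+a$, and may go on to any site
of the star that now holds $n$. Let $\pi_{xx'}$ exchange two
occupations, and let $I_y=\sum(1-\pi_{xx'})\ge0$, summed over the pairs
in the star. The processes through $y$ add up to
\begin{equation}\label{second}
t^2\,\Pi_y\Big[w(k_y)+\frac{n+1}{k_y+a}\,I_y\Big],
\end{equation}
where
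\begin{equation}\label{w}
w(k)=-\frac{n(z-k)}{k+a'}-\frac{(n+1)k(z+1-k)}{k+a}.
\end{equation}
The terms with denominator $k+a$ are absent for $k=0$.

Write $W(j)=w(j)$ for particle doping and $W(j)=w(z-j)$ for hole doping.
Removing the linear part leaves the interaction of $j$ defects in a star,
\[
v(j)=W(j)-W(0)-j\,[W(1)-W(0)] .
\]
For two holes it equals
\begin{eqnarray}\label{gamma}
\gamma&=&\frac{2(n+1)\,a\,(z+1+a)}{(z-2+a)(z-1+a)(z+a)}\nonumber\\
&&-\frac{2n}{(z-2+a')(z-1+a')} .
\end{eqnarray}

\begin{lemma}\label{l:sign}
For particle doping, $v(j)>0$ for all $j\ge2$. For hole doping,
$\gamma=v(2)$ vanishes at exactly one value $zV/U=r_n>1$. It is negative
below $r_n$ and positive above. If $\gamma\ge0$, then $v(j)>0$ for all
$j\ge3$.
\end{lemma}

\textit{Proof.} For particles, Eq.~\eqref{w} gives
\[
\frac{v(j)}{j(j-1)}=\frac{(n+1)(z+1+a)}{(1+a)(j+a)}
-\frac{n(z+a')}{a'(1+a')(j+a')} .
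\]
This is positive because $a'>a$ and $z+a'<a'(1+a')$.

For holes, $\gamma<0$ if $a\le0$. For $a>0$ let $A$ be the first
fraction in Eq.~\eqref{gamma} divided by the second. It tends to zero as
$a\to0$, and exceeds one for $a\ge1$ since $a'>a$. The quantity
$a'=(1-1/n)(a+1)+z-1$ does not decrease with $a$. Hence
$a\,d\ln A/da\ge1-\frac13-\frac14-\frac15>0$ on $(0,1]$, and $\gamma$
has a single zero $a_n\in(0,1)$.

Finally, for $a>0$, the function $w(k)$ differs by a linear one from
\[
\frac{(n+1)a(z+1+a)}{k+a}-\frac{n(z+a')}{k+a'} .
\]
The second differences of these two fractions have a ratio proportional
to $\prod_{i=-1}^{1}(k+a'+i)/(k+a+i)$, which decreases strictly with
$k$. The second difference of $w$ at $k=z-1$ is $\gamma$. If
$\gamma\ge0$, those at $1\le k\le z-2$ are therefore positive, which
proves the last claim. $\square$

The threshold is
\begin{equation}\label{rn}
r_n=\frac{nz}{nz-1-a_n}.
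\end{equation}
For CDW II on the cubic lattice, $a_1$ is the root in $(0,1)$ of
\[
180\,a(a+7)=(a+4)(a+5)(a+6),
\]
so that $a_1\approx0.0998$ and $r_1\approx1.2244$. For the state $(3,0)$
one finds $r_2\approx1.1029$. On the square lattice the equation for
CDW II is $60\,a(a+5)=(a+2)(a+3)(a+4)$, and $r_1\approx1.3728$.

Let $\mu_m^-$ and $\mu_m^+$ be the ends of the plateau $\rho=m/2$. Let
$E_L(N)$ be the $N$-particle ground state energy at $\mu=0$. With
$N_m=mL^d/2$, the one-particle and one-hole gaps close at
\begin{eqnarray*}
\mu_m^{\rm p}&=&\lim_{L\to\infty}[E_L(N_m+1)-E_L(N_m)],\\
\mu_m^{\rm h}&=&\lim_{L\to\infty}[E_L(N_m)-E_L(N_m-1)] .
\end{eqnarray*}

\begin{theorem}\label{t:main}
Fix $d\ge2$, $n\ge1$ and $zV/U>1$. For all sufficiently small $t>0$ the
limits $\mu_n^{\rm p}$ and $\mu_{n+1}^{\rm h}$ exist, and
\begin{eqnarray}
\mu_n^{\rm p}&=&nU+zt^2[w(1)-w(0)]+O(t^{5/2}),\nonumber\\
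\mu_{n+1}^{\rm h}&=&nU+zt^2[w(z)-w(z-1)]+O(t^{5/2}).\quad\label{edges}
\end{eqnarray}

(a) Particle doping is continuous. One has $\mu_n^+=\mu_n^{\rm p}$. At a
distance $\xi t^2$ outside this end of the plateau, with $0<\xi\le1$,
\begin{equation}\label{law}
c\,\xi\le|\rho-m/2|\le
\begin{cases}C\xi,&d\ge3,\\ C\xi\ln(2/\xi),&d=2.\end{cases}
\end{equation}

(b) If $zV/U>r_n$, hole doping is continuous. One has
$\mu_{n+1}^-=\mu_{n+1}^{\rm h}$, and Eq.~\eqref{law} holds outside this
end.

(c) If $zV/U<r_n$, then $\mu_{n+1}^-\ge\mu_{n+1}^{\rm h}+ct^2$. The
plateau ends while the one-hole gap is open.
\end{theorem}

The $t^2$ term of $\mu_{n+1}^{\rm h}$ agrees with the hole energy of
Ref.~\cite{if}. Parts (b) and (c) decide when it gives the true phase
boundary. The next theorem describes the passage from one regime to the
other.

\begin{theorem}\label{t:tri}
Let $d=3$ and $n\ge1$. There is a constant $\beta>0$, given by the
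three-hole variational problem \eqref{beta}, with the following
property. Let $zV/U\to r_n$ from one side, with
$\sigma=\mathrm{sgn}\,\gamma$, and let $t/\gamma^2\to0$. Then at
$\mu=\mu_{n+1}^{\rm h}-t^2\gamma^2\xi$, with $\xi$ a fixed real number,
\begin{equation}\label{eos}
\frac{n+1-2\rho}{|\gamma|}\to
\mathop{\rm argmin}_{\varrho\ge0}
\big(\beta\varrho^3+15\sigma\varrho^2-\xi\varrho\big)
\end{equation}
whenever the minimizer is unique.
\end{theorem}

For $\sigma=1$ the right side is continuous in $\xi$. For $\sigma=-1$ it
jumps from $0$ to $15/(2\beta)$ at $\xi=-225/(4\beta)$. Just below
$r_n$, therefore, the density changes by about $15|\gamma|/(4\beta)$
across an interval of $\mu$ of width $o(t^2\gamma^2)$. In this sense
$r_n$ is a tricritical point.

\section{Reduction to a Hard-Core Gas}
\label{sec:red}

Define two star operators,
\begin{eqnarray*}
g_y&=&\Pi_y\Big[v(j_y)+\frac{n+1}{k_y+a}I_y\Big],\\
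\chi_y&=&\Pi_y\,[\,j_y(j_y-1)+I_y\,] .
\end{eqnarray*}
Always $\pm g_y\le C\chi_y$. If $v(j)>0$ for all $j\ge2$, then also
$g_y\ge c\chi_y$. The \emph{hard-core gas} is the operator
$\sum_y(g_y+\zeta\chi_y)-\xi Q$ on the checkered configurations in which
the odd sublattice is empty. Let $\omega(\xi,\zeta)$ be its ground state
energy per even site as $L\to\infty$.

\begin{proposition}\label{p:red}
Fix $M>0$. For small $t$ there are numbers $E_*$ and
$\lambda_*=zt^2[W(1)-W(0)]+O(t^{5/2})$ such that for $|\xi|\le M$
\begin{equation}\label{sandwich}
\omega(\xi,-\sqrt t)\le\frac{\Omega(\lambda_*+t^2\xi)-E_*}{t^2/2}
\le\omega(\xi,\sqrt t).
\end{equation}
The lowest energies of $H_0+tT$ at $Q=1$ and at $Q=0$ differ by
$\lambda_*+o(1)$ as $L\to\infty$. All bounds are uniform for $U$ in
compact subsets of $(0,z)$.
\end{proposition}

Equation~\eqref{sandwich} has no additive error. This is what allows us
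to reach arbitrarily small defect densities at fixed $t$. The rest of
this section proves it. Every operator below conserves $N$, so all
identities are identities between finite matrices.

\subsection{Local operators}

A \emph{local operator} $f$ acts on a finite connected set $X$, commutes
with the number $N_X$ of bosons in $X$, and is real and symmetric in the
occupation basis. We measure it by
\[
|f|=\|f\,(N_X+|X|)^{-1}\| .
\]
This is finite for a hopping term, and does not increase when $X$ is
enlarged. A \emph{generator} $s$ is defined in the same way, but is
antisymmetric and bounded. On the union of the supports,
$|[s,f]|\le2\|s\||f|$. A bar denotes the sum over all lattice
translates, as in $\bar f$.

The two checkered configurations without defects are the \emph{vacua}.
Let $|x\rangle$ be the checkered configuration with a single defect at
$x$; the parity of $x$ fixes its vacuum. We call $f$ \emph{null} if it
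annihilates all checkered configurations. We call it \emph{regular} if
it annihilates both vacua and maps the span of the $|x\rangle$ into
itself. Null operators, $\nu_0$ and $g_0$ are regular.

Let $e$ be a unit vector. The operators $\Pi_0+\Pi_e-1$,
$\nu_0+\nu_e\mp(n_0+n_e-m)$ and $\nu_0\sum_{|y|=1}(\Pi_y-1)$ are null.
Hence
\begin{equation}\label{equiv}
\bar\Pi\simeq L^d/2,\qquad \bar\nu\simeq Q,\qquad
\textstyle\sum_y\Pi_yj_y\simeq zQ,
\end{equation}
where $\simeq$ means equality up to $\bar f$ with $f$ null. Our
comparison operator is $K=H_0+\bar\chi\ge0$.

\begin{lemma}\label{l:rel}
Let $f$ act in a box $\Lambda$ of side $R\ge2$. If $f$ is null, then
$\pm\bar f\le R^C|f|H_0$. If $f$ is regular, then $\bar f=\lambda_fQ+Y$
with $|\lambda_f|\le R^C|f|$ and $\pm Y\le R^C|f|K$.
\end{lemma}

\textit{Proof.} Let $P_\Lambda$ project on the configurations that are
checkered in $\Lambda$. A superscript $\Lambda$ restricts a sum to the
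terms inside $\Lambda$. By Eq.~\eqref{bond},
\begin{equation}\label{nb}
(N_\Lambda+|\Lambda|)(1-P_\Lambda)\le C|\Lambda|H_0^\Lambda .
\end{equation}
A null $f$ equals $(1-P_\Lambda)f(1-P_\Lambda)$, and summing
Eq.~\eqref{nb} over translates gives the first claim.

For regular $f$, put $\alpha_x=\sum_{x'}\langle x'|f|x\rangle$, which
vanishes for $x\notin\Lambda$, and $f'=f-\sum_x\alpha_x\nu_x$. On
$\Lambda$, the operator $f'$ annihilates four vectors: the two vacua,
and the uniform superposition of the one-defect states over each. Let
$P_*$ project on their span. Then
$\pm f'\le R^C|f|(N_\Lambda+|\Lambda|)(1-P_*)$. We claim that
\begin{equation}\label{localgap}
(N_\Lambda+|\Lambda|)(1-P_*)\le R^CK^{\Lambda'},
\end{equation}
where $\Lambda'$ is $\Lambda$ with a margin of two sites.

Both sides preserve the set of broken bonds. If $\Lambda'$ contains a
broken bond, Eq.~\eqref{nb} for $\Lambda'$ applies. Otherwise fix the
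occupied sublattice, let $S$ be its part in $\Lambda$, and let $\psi$ be
a vector in this sector. Each $\pi_{xx'}$ with $x,x'\in S$ is a product
of $O(R)$ exchanges within stars. Hence
$\|(1-\pi_{xx'})\psi\|^2\le CR^2\langle\psi,K^{\Lambda'}\psi\rangle$.
With one defect in $S$, $1-P_*$ equals
$|S|^{-1}\sum_{x<x'}(1-\pi_{xx'})$. The projector on two or more defects
is at most $\sum_{x<x'}\nu_x\nu_{x'}$. If $x''\in S$ shares a star with
$x$, then
\[
\|\nu_x\nu_{x'}\psi\|\le\|\nu_x\nu_{x''}\psi\|+\|(1-\pi_{x'x''})\psi\|,
\]
and $K^{\Lambda'}$ controls both terms. Since $N_\Lambda\le C|\Lambda|$
here, Eq.~\eqref{localgap} follows. Sum it over translates, use
Eq.~\eqref{equiv}, and take $\lambda_f=\sum_x\alpha_x$. $\square$

Unitary transformations generate terms of every range. For connected
$X$, let $m_R(X)$ be the least number of boxes of side $R$ that cover
$X$. Then $X$ fits in a box of side $Rm_R(X)$. Moreover,
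\begin{equation}\label{cover}
m_{R'}(X)\le\tfrac12m_R(X)+1\qquad(R'\ge4R),
\end{equation}
as one sees by walking around a spanning tree of the covering boxes and
grouping them in fours. For a given decomposition $F=\sum_X\bar f_X$,
put $\|F\|_R=\sum_Xe^{m_R(X)}|f_X|$. Then
\begin{equation}\label{Fbound}
\pm F\le R^d\|F\|_R\,(N+L^d).
\end{equation}

Let $s$ be a generator in a box of side $R'$, and write
$\mathrm{ad}\,F=[\bar s,F]$. At most $(2R')^dm_{R'}(X)$ translates of
$s$ meet $X$, and each raises $m_{R'}$ by at most one. Using
$(m+l)^l\le l!\,e^{m+l}$ we obtain
\begin{equation}\label{ad}
\frac{\|\mathrm{ad}^lF\|_{R'}}{l!}\le(CR'^d\|s\|)^l
\sum_Xe^{2m_{R'}(X)}|f_X| .
\end{equation}
By Eq.~\eqref{cover}, the last sum is at most $e^2\|F\|_R$ if $R'\ge4R$.

\subsection{The first two orders}

Let $P$ project on the checkered configurations of the torus, and let
$f$ be local with $PfP=0$. Choose a box $\Lambda$ that contains its
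support with a margin. Then $P_\Lambda fP_\Lambda=0$, and the generator
\begin{equation}\label{sw}
s=(H_0^\Lambda)^{-1}(1-P_\Lambda)fP_\Lambda-\text{transpose}
\end{equation}
makes $f+[s,H_0]=(1-P_\Lambda)f(1-P_\Lambda)$ null.

Apply this to the hopping term $T_e$ of each bond $e$, and let $S_1$ be
the sum of the generators. Conjugation by $e^{tS_1}$ turns $H_0+tT$ into
\[
H_0+tT'+\tfrac12t^2[S_1,T+T']+O(t^3),
\]
where $T'=T+[S_1,H_0]\simeq0$. The $t^2$ term is a sum of local
operators indexed by pairs of bonds. Their blocks between checkered
configurations are the symmetrized products
$-t^2PT_eH_0^{-1}T_{e'}P$. These vanish unless $e$ and $e'$ end at the
same empty site, and they are the processes that gave
Eq.~\eqref{second}. So the $t^2$ term is the sum of Eq.~\eqref{second}
over $y$, plus $t^2\bar f$ with $f$ local and $PfP=0$. A second use of
Eq.~\eqref{sw} makes this $f$ null.

By Eqs.~\eqref{equiv} and \eqref{ad}, $H_0+tT$ is thus unitarily
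equivalent to
\begin{eqnarray}
&&E_0L^d+H_0+D_0+F_0,\nonumber\\
&&D_0=Z+t^2\bar g+\lambda_0Q .\label{start}
\end{eqnarray}
Here $\lambda_0=zt^2[W(1)-W(0)]$, and $Z$ is the sum of the translates
of a null operator of size $O(t)$, so that $\pm Z\le CtH_0$. For a
constant $R_0$, the term $D_0$ is the sum of the translates of a regular
operator of size $O(t)$ in a box of side $R_0$, and
$\|F_0\|_{R_0}\le\varepsilon_0=Ct^3$.

\subsection{All higher orders}

The next lemma turns any small perturbation into a regular one, up to a
much smaller error.

\begin{lemma}\label{l:hom}
Let $D=\bar f_D$, where $f_D$ is regular and $|f_D|\le1$. Suppose that
$\pm D\le\theta(H_0+Q)$ in the sectors $Q=0,1$, with
$\theta(1+2/\Delta)\le\frac12$. Let $f_D$ and a local operator $f$ act
in boxes of side $R\ge2$, and let $J\ge1$ be an integer. Then there are
a number $E$, a generator $s$, a regular $f'$ and a local $f''$ with
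\[
\bar f+[\bar s,H_0+D]=EL^d+\bar f'+\bar f'' .
\]
These operators and $[s,H_0+D]$ act in a box of side $R'=CJR$. The
quantities $|E|$, $\|s\|$, $|[s,H_0+D]|$, $|f'|$ and $2^J|f''|$ are at
most $R'^C|f|$.
\end{lemma}

\textit{Proof.} Average $f$ with a unit translate. This leaves $\bar f$
unchanged, and gives $f$ the same expectation $E$ in both vacua.
Subtract $E$ from $f$.

For $q=0,1$, split the sector $Q=q$ into its checkered part
$\mathcal L_q$, with projector $P_q$, and the complement $\mathcal E_q$,
on which $H_0\ge\Delta$. Both parts are invariant under $D$. For maps
$\Phi:\mathcal L_q\to\mathcal E_q$ define
\[
\mathcal R\Phi=H_0^{-1}(\Phi D-D\Phi).
\]
We have $\|D\|\le\theta$ on $\mathcal L_q$, and
$\|H_0^{-1/2}DH_0^{-1/2}\|\le\theta(1+1/\Delta)$ on $\mathcal E_q$.
Thus $\mathcal R$ at least halves the norm $\|H_0^{1/2}\Phi\|$. Given a
map $\Psi$, put
\[
\Phi=\sum_{l<J}\mathcal R^lH_0^{-1}\Psi,\qquad
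\Psi'=H_0\mathcal R^JH_0^{-1}\Psi .
\]
Then
\begin{equation}\label{syl}
(H_0+D)\Phi-\Phi D=\Psi-\Psi' .
\end{equation}

Call a map \emph{localized} in a box if it changes no occupation outside
the box and, for $q=1$, annihilates $|x\rangle$ for all $x$ outside it.
Since $f_D$ annihilates the vacua, $\mathcal R$ enlarges this box by at
most $R$ on each side. If $\Psi$ is localized in a box of side $O(JR)$,
then $\Phi$ and $\Psi'$ are localized in a box $\Lambda$ of side
$O(JR)$. The configurations in their ranges have
$N_\Lambda\le C|\Lambda|$, and hence $H_0\le C|\Lambda|^2$. It follows
that $\|\Phi\|\le C\|\Psi\|$ and
$\|\Psi'\|\le C|\Lambda|2^{-J}\|\Psi\|$.

Add a margin to $\Lambda$. On the larger box, let $\hat\Phi$ act as
$\Phi$ on the checkered configurations with $q$ defects, and as zero on
all others. Define $\hat\Psi'$ likewise, and put
\[
s_q=\hat\Phi-\hat\Phi^{\mathsf T},\qquad
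f''_q=\hat\Psi'+\hat\Psi'^{\mathsf T}.
\]
The transposes annihilate checkered configurations, so
Eq.~\eqref{syl} gives
\begin{equation}\label{cancel}
\big([s_q,H_0+D]-f''_q\big)P_q=-\Psi .
\end{equation}
Because of the margin, $s_q$ commutes with every $h_{xy}$ that is not
inside its box. Hence $\|[s_q,H_0]\|\le C|\Lambda|^2\|\Phi\|$. Only
$O(|\Lambda|)$ terms of $D$ fail to commute with $s_q$, so
$|[s_q,D]|\le C|\Lambda|\|\Phi\|$.

First take $q=0$ and $\Psi=fP_0$. By Eq.~\eqref{cancel}, the local
operator $f_1=f+[s_0,H_0+D]-f''_0$ annihilates the vacua. Therefore
$\Psi=(1-P_1)f_1P_1$ is localized, and we use it for $q=1$. Both $s_1$
and $f''_1$ annihilate the vacua, so $f'=f_1+[s_1,H_0+D]-f''_1$ is
regular. Take $s=s_0+s_1$ and $f''=f''_0+f''_1$. Each step has cost only
a power of $R'$. $\square$

We now iterate, starting from Eq.~\eqref{start}. Suppose that the
Hamiltonian has been brought to the form $E_iL^d+H_0+D_i+F_i$. Here
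$D_i$ satisfies the hypotheses of Lemma~\ref{l:hom} with range $R_i$,
and $\|F_i\|_{R_i}\le\varepsilon_i$. Put
$J=\lceil2\ln(1/\varepsilon_i)\rceil$.

The terms of $F_i$ with $m_{R_i}(X)\le2J+2$ add up to $\bar f$, where
$|f|\le\varepsilon_i$ and $f$ acts in a box of side $(2J+2)R_i$. Apply
Lemma~\ref{l:hom} to $f$, which gives $R_{i+1}=CJ^2R_i$, and conjugate
by $e^{\bar s}$. Set $E_{i+1}=E_i+E$ and $D_{i+1}=D_i+\bar f'$. The new
remainder is
\begin{eqnarray*}
F_{i+1}&=&(F_i-\bar f)+\bar f''\\
&&+\sum_{l\ge1}\Big(\frac{\mathrm{ad}^lF_i}{l!}
+\frac{\mathrm{ad}^l[\bar s,H_0+D_i]}{(l+1)!}\Big).
\end{eqnarray*}
By Eq.~\eqref{cover}, $\|F_i-\bar f\|_{R_{i+1}}\le e^{-J}\varepsilon_i$.
Lemma~\ref{l:hom} and Eq.~\eqref{ad} bound the other terms, so that
\[
\|F_{i+1}\|_{R_{i+1}}\le R_{i+1}^C\,\varepsilon_i^2
\]
as long as $R_{i+1}^C\varepsilon_i\le\frac12$.

Take $\varepsilon_{i+1}=\varepsilon_i^{3/2}$. Then
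$\ln(1/\varepsilon_i)=(3/2)^i\ln(1/\varepsilon_0)$, whereas
\[
\ln R_{i+1}\le C(i+1)\,[\,i+\ln\ln(1/\varepsilon_0)\,].
\]
For small $t$ we therefore have $R_{i+1}^C\le\varepsilon_i^{-1/20}$ for
all $i$, with $C\ge d$ the largest exponent used above. This reproduces
the bound on the remainder.

Lemma~\ref{l:rel} applies to each increment $\bar f'$ with constant at
most $\varepsilon_i^{9/10}$, and $\sum_i\varepsilon_i^{9/10}\le t^{5/2}$.
Thus
\begin{eqnarray}
&&D_i=Z+t^2\bar g+\lambda_iQ+Y_i,\nonumber\\
&&\pm Y_i\le t^{5/2}K,\qquad|\lambda_i-\lambda_0|\le t^{5/2}.\label{Di}
\end{eqnarray}
Since $\bar\chi\le C\bar\nu$, Eq.~\eqref{equiv} gives $K\le C(H_0+Q)$
for $Q=0,1$. So Lemma~\ref{l:hom} remains applicable with $\theta=Ct$
and $|f_D|=O(t)$, and the induction closes.

The construction works on the torus as long as $R_i<L/4$. Only terms too
large to be moved into $D_i$ can depend on $L$. Hence $E_i$ and
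$\lambda_i$ are independent of $L$, and they converge to limits $E_*$
and $\lambda_*$.

To identify $\lambda_*$, take for each $L$ the largest admissible $i$.
Then $\varepsilon_i\le(L/4)^{-20d}$, and Eq.~\eqref{Fbound} shows that
$F_i=o(1)$ in the sectors $Q=0,1$. On $\mathcal E_0$ and $\mathcal E_1$
we have $H_0+D_i\ge\Delta/2$, while this operator vanishes on
$\mathcal L_0$. On $\mathcal L_1$ it lies between $\lambda_i+ct^2K$ and
$\lambda_i+Ct^2K$, and $K$ annihilates the uniform state. So the lowest
energies of the two sectors differ by $\lambda_i+o(1)$.

\subsection{Removal of the broken bonds}

At $\lambda=\lambda_*+t^2\xi$, the operator $H_0+tT-\lambda Q$ is now
equivalent to
\begin{equation}\label{final}
E_iL^d+H_0+Z+Y_i+t^2(\bar g-\xi_iQ)+F_i,
\end{equation}
with $\xi_i\to\xi$. Since $N\le C(H_0+L^d)$, we have
$\pm F_i\le C\varepsilon_i^{1/2}(H_0+L^d)$. Use checkered trial states,
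and let first $L$ and then $i$ tend to infinity. Since $\omega$ is
Lipschitz in $\xi$, this gives the upper bound in Eq.~\eqref{sandwich}.

For the lower bound, put $g'_y=g_y-\sqrt t\,\chi_y-\xi_i\Pi_yj_y/z$. By
Eqs.~\eqref{equiv} and \eqref{Di}, the operator \eqref{final} is at least
\[
(E_i-C\varepsilon_i^{1/2})L^d+\tfrac12H_0+t^2\bar g' .
\]
Let $\omega_L\le0$ be the ground state energy per star of the
corresponding hard-core gas on the torus. It suffices to show that
\begin{equation}\label{paste}
\bar g'\ge\omega_LL^d/2-CH_0 .
\end{equation}

The operator $\bar g'$ only exchanges occupations $n$ and $n+1$. We may
therefore fix the configuration up to the distinction between these two
values. This fixes the broken bonds and the set
$\mathcal Y=\{y:\Pi_y=1\}$. The stars centered at the odd and at the
even points of $\mathcal Y$ act on different sites, so we treat them
separately.

Build a trial state for the hard-core gas as follows. On the sites
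covered by the stars of $\mathcal Y_{\rm odd}$, take the ground state of
those stars. Elsewhere take the restriction of a translation invariant
ground state of the gas. The variational principle gives
\[
\sum_{y\in\mathcal Y_{\rm odd}}g'_y\ge
\omega_L|\mathcal Y_{\rm odd}|-2\|g'_0\|\,|\partial| .
\]
Here $\partial$ is the set of odd $y\notin\mathcal Y$ whose star
contains a covered site. Each such $y$ is an end of a broken bond. The
same argument applies to $\mathcal Y_{\rm even}$. Finally
$|\mathcal Y|\le L^d/2$, because $\mathcal Y$ contains no two neighbors.
This proves Eq.~\eqref{paste}, and with it Proposition~\ref{p:red}.

\section{Particle Density}
\label{sec:dens}

From here on we work with the hard-core gas. We identify the even
sublattice with $\mathbb Z^d$ through the basis $e_1+e_2$,
$e_1-e_2,\dots,e_{d-1}-e_d$. Nearest neighbor pairs in these coordinates
are called \emph{links}. Every link lies in a star.

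\subsection{Estimates in a cube}

We use three standard inequalities for a function $F$ on a cube of side
$\ell\ge2$ in $\mathbb Z^D$, with mean $F_{\rm av}$ and with norms taken
in counting measure:
\begin{eqnarray}
|F(x)-F(x')|^2&\le&C\,\Gamma_\ell\|\nabla F\|_2^2,\label{res}\\
\|F-F_{\rm av}\|_2&\le&C\ell\,\|\nabla F\|_2,\label{poi}\\
\|F-F_{\rm av}\|_{2D/(D-2)}&\le&C\|\nabla F\|_2\quad(D\ge3).\quad\label{sob}
\end{eqnarray}
These are the effective resistance bound \cite{lp} and the Poincar\'e
and Sobolev inequalities. Here $\Gamma_\ell=\ln\ell$ for $D=2$ and
$\Gamma_\ell=1$ for $D\ge3$. The bound \eqref{res} survives the removal
of up to $D-1$ sites, since a current can be led around them by detours
of bounded length.

Let $G$ be a cube of the sublattice with $\mathcal V=\ell^d$ sites, and
let $\psi$ be a normalized state with $N$ defects in $G$. Define
$\mathcal K=\sum(1-\pi_{xx'})$, summed over the links in $G$, and
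$\mathcal D_x=\sum\|\nu_x(1-\pi_{x'x''})\psi\|^2$, summed over the same
links. Then $\sum_x\mathcal D_x=2N\langle\mathcal K\rangle$.

Let $S\subset G$ contain $x$ and have at most $d-1$ sites, and let
$\nu_S$ be the product of its defect projectors. Consider
$F(x')=\|\nu_S\nu_{x'}\psi\|$ on $G\setminus S$. Across a link it
changes by at most $\|\nu_x(1-\pi_{x'x''})\psi\|$. So Eq.~\eqref{res}
gives, for all $x',x''\in G\setminus S$,
\begin{equation}\label{move}
\langle\nu_S\nu_{x'}\rangle\le2\langle\nu_S\nu_{x''}\rangle
+C\Gamma_\ell\mathcal D_x .
\end{equation}
Take $S=\{x\}$ and $x''$ linked to $x$, and sum over $x$ and $x'$. The
left side adds up to $N(N-1)$, and therefore
\begin{equation}\label{two}
\mathcal K+\sum_{\rm links}\nu_x\nu_{x'}\ge
\frac{c\,(N-1)}{\mathcal V\,\Gamma_\ell}.
\end{equation}

For $d=3$ we need two more bounds. Let
$\mathcal P=\sum_y\binom{j_y}2$, summed over the stars contained in $G$.
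Averaging Eq.~\eqref{move} over $x''$ gives
\begin{equation}\label{pair}
\mathcal P\le CN\mathcal K+CN^2/\mathcal V .
\end{equation}
Let $\mathcal T$ be the sum of $\nu_x\nu_{x'}\nu_{x''}$ over the triples
in $G$ in which $x'$ and $x''$ are both linked to $x$. Two uses of
Eq.~\eqref{move} turn any triple into one of these. Hence
$N(N-1)(N-2)\le C\mathcal V^2\langle\mathcal T+N\mathcal K\rangle$, and
in particular $\mathcal K+\mathcal T\ge c(N-2)/\mathcal V^2$. If $\ell$
is a power of two and $N\ge4$, apply this to $8^i$ equal subcubes, with
$4\le N/8^i<32$. The sum gives
\begin{equation}\label{three}
\mathcal K+\mathcal T\ge cN^3/\mathcal V^2 .
\end{equation}

\subsection{Away from the threshold}

We prove Theorem~\ref{t:main}. Proposition~\ref{p:red} gives
Eq.~\eqref{edges}, and shows that the one-defect gap closes at $\xi=0$.
The product state
$\bigotimes_x(\sqrt{1-p}\,|{\nu_x=0}\rangle+\sqrt p\,|{\nu_x=1}\rangle)$
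is annihilated by every $I_y$. For $0\le p\le1$ and $|\zeta|\le1$ it
gives
\begin{equation}\label{prod}
\omega(\xi,\zeta)\le\tbinom z2[v(2)+2\zeta]\,p^2+Cp^3-\xi p .
\end{equation}

In cases (a) and (b), Lemma~\ref{l:sign} gives
$g_y\pm\sqrt t\,\chi_y\ge c\chi_y$ for small $t$. Both sides of
Eq.~\eqref{sandwich} then vanish for $\xi\le0$. For $0<\xi\le2$,
Eq.~\eqref{prod} gives $\omega\le-c\xi^2$.

For the opposite bound, take a translation invariant ground state with
defect fraction $p>0$. Apply Eq.~\eqref{two} to the smallest cube with
$p\mathcal V\ge2$. This gives $\langle\chi_y\rangle\ge cp^2$ for
$d\ge3$, and $\langle\chi_y\rangle\ge cp^2/\ln(2/p)$ for $d=2$.
Minimizing over $p$, we find $\omega\ge-C\xi^2$ and
$\omega\ge-C\xi^2\ln(4/\xi)$, respectively.

The convex function $u(\xi)=t^{-2}[E_*-\Omega(\lambda_*+t^2\xi)]$ thus
vanishes for $-M\le\xi\le0$ and is positive for $\xi>0$. Its derivative
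is $|\rho-m/2|$. Since $u(\xi)/\xi\le u'(\xi)\le u(2\xi)/\xi$, the
bounds on $\omega$ imply Eq.~\eqref{law}.

In case (c), $g_y-\sqrt t\,\chi_y\ge-Cj_y$, so $\Omega=E_*$ for
$-M\le\xi\le-zC$. We take $M>zC$, and this interval belongs to the
plateau. On the other hand $v(2)<0$. A small fixed $p$ in
Eq.~\eqref{prod} then gives $\omega(-c,\sqrt t)<0$ for some $c>0$ and
all small $t$. Hence $\Omega<E_*$ at $\xi=-c$, and the plateau has ended
before this point. $\square$

\subsection{Near the threshold}

We prove Theorem~\ref{t:tri}. Let $g^0_y$ be the value of $g_y$ at
$zV/U=r_n$. By Lemma~\ref{l:sign}, its potential vanishes for $j_y\le2$
and is positive for $j_y\ge3$. Put $\eta=|\gamma|$. For
$\zeta=\pm\sqrt t=o(\eta)$, the operator
\[
g_y+\zeta\chi_y-(\gamma+2\zeta)\tbinom{j_y}2
\]
lies between $(1-o(1))g^0_y$ and $(1+o(1))g^0_y$. We shall show that
\begin{equation}\label{limit}
\eta^{-3}\omega(\eta^2\xi,\zeta)\to
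\min_{\varrho\ge0}(\beta\varrho^3+15\sigma\varrho^2-\xi\varrho).
\end{equation}
The theorem then follows from Eq.~\eqref{sandwich}, since the
derivatives of concave functions converge wherever the limit is
differentiable.

\textit{The coefficient $\beta$.} Let $\varphi$ be a translation
invariant function of three-site sets $S$. For a fixed star, the
quadratic form of $g^0_y$ on three holes is
\begin{eqnarray*}
\mathcal B[\varphi]&=&v(3)\sum_{S\subset{\rm star}}\varphi(S)^2\\
&&+\frac12\sum_S\sum_{\{x,x'\}}\frac{(n+1)[\varphi(S)-\varphi(\pi_{xx'}S)]^2}
{6-j_y(S)+a_n},
\end{eqnarray*}
where $\{x,x'\}$ runs over the pairs in the star and $v(3)$ is taken at
the threshold. We define
\begin{equation}\label{beta}
\beta=\inf\{\mathcal B[\varphi]:\ \varphi(S)=1\text{ for large }
\mathrm{diam}\,S\}.
\end{equation}
Truncation shows that we may require $0\le\varphi\le1$. Hold two holes
in a star and apply Eq.~\eqref{res} to the position of the third. This
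gives $1\le C\mathcal B[\varphi]$, so $\beta>0$.

The bound $\mathcal B[\varphi]\ge\beta$ extends to all $\varphi$ for
which $|\varphi-1|^3$ is summable over the six relative coordinates. To
see this, cut off $\varphi-1$ linearly between diameters $R$ and $2R$.
The gradient of the cutoff contributes at most $CR^{-2}\sum(\varphi-1)^2$,
summed over a shell of $O(R^6)$ points. By H\"older's inequality this
tends to zero.

\textit{Upper bound.} Take $\varphi$ as in Eq.~\eqref{beta}, with
$0\le\varphi\le1$. Give a set $X$ of holes the amplitude
\[
p^{|X|/2}\prod_{S\subset X,\,|S|=3}\varphi(S).
\]
In the normalized state, any $l$ given sites are all holes with
probability at most $p^l$. The factors $\varphi$ equal one unless three
holes are close together. Hence $\langle\nu_x\rangle=p+O(p^2)$ and
$\langle\nu_x\nu_{x'}\rangle=p^2+O(p^3)$.

To estimate $\langle g^0_y\rangle$, choose a ball around $y$ that
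contains every triple which meets the star and has $\varphi\ne1$.
Configurations with at most two holes in the ball contribute nothing.
Those with three contribute at most $p^3\mathcal B[\varphi]$, and those
with more contribute $O(p^4)$. Setting $p=\eta\varrho$ and optimizing
over $\varphi$ gives the upper bound in Eq.~\eqref{limit}.

\textit{A fixed number of holes.} The lower bound rests on the following
lemma. Write $\mathcal G=\sum g^0_y$, summed over the stars contained in
$G$.

\begin{lemma}\label{l:few}
Fix $N$. Let $\psi\ge0$ be a sequence of $N$-hole states in cubes with
$\ell\to\infty$, such that
$\langle\mathcal K\rangle=O(\mathcal V^{-2})$. Then
\begin{eqnarray*}
\lim\mathcal V\langle\mathcal P\rangle&=&15N(N-1),\\
\liminf\mathcal V^2\langle\mathcal G\rangle&\ge&\beta N(N-1)(N-2).
\end{eqnarray*}
\end{lemma}

\textit{Proof.} Regard $\psi$ as a symmetric function of $N$ distinct
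positions, scaled to have mean square one. Extend it to $G^N$ by
assigning to each tuple with coincidences a tuple of distinct sites at a
bounded distance. Adjacent tuples are then assigned sets that are joined
by a bounded number of nearby link exchanges. These bounds depend only
on $N$, so the mean of $|\nabla\psi|^2$ over $G^N$ is
$O(\mathcal V^{-2})$. By Eq.~\eqref{poi}, $\psi\to1$ in mean square, and
so do its averages over some of the variables.

Apply Eq.~\eqref{res} in the variable $x_2$. The squared oscillation of
$\psi$ in $x_2$, averaged over the other variables, is
$O(\mathcal V^{-1})$. Hence $\psi(x_1,x_1+x',x_3,\dots)\to1$ in mean
square for each fixed $x'$. A star contains 15 pairs, which gives the
first claim.

Let $N\ge3$, and write $Y=(x_4,\dots,x_N)$. Let $\delta(x',x'')$ be the
root mean square, over $x_1$ and $Y$, of the difference between
$\psi(x_1,x_1+x',x_1+x'',Y)$ and the average of $\psi$ over $(x_2,x_3)$.
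Terms with a position outside $G$ are set to zero. Equation~\eqref{sob}
with $D=6$ and Minkowski's inequality give
\begin{equation}\label{l3}
\|\delta\|_3^2\le C\mathcal V^2\,O(\mathcal V^{-2})=O(1).
\end{equation}

Let $B_R$ be the ball of radius $R$ around a fixed star. For triples
$S\subset B_R$ define $\varphi_{\ell,R}\ge0$ by
\[
\varphi_{\ell,R}(S)^2=\mathcal V^{2-N}\sum_{x,Y}\psi(S+x,Y)^2 .
\]
The sum runs over translations $x$ and tuples $Y$ of distinct sites with
$B_R+x\subset G\setminus Y$. In $\langle\mathcal G\rangle$ keep, for
each star, only the configurations with exactly three holes in the ball
around it. The triangle inequality in the variables $(x,Y)$ gives
\[
\mathcal V^2\langle\mathcal G\rangle\ge
N(N-1)(N-2)\,\mathcal B_R[\varphi_{\ell,R}],
\]
where $\mathcal B_R$ is $\mathcal B$ restricted to $S\subset B_R$.

Pass to a subsequence that realizes the lower limit and along which
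$\delta$ and all $\varphi_{\ell,R}$ converge pointwise. The limits
$\varphi_R$ decrease with $R$ to a function $\varphi$. A unit shift of
$S$ gives a value of $\varphi_R$ between $\varphi_{R+1}(S)$ and
$\varphi_{R-1}(S)$, so $\varphi$ is translation invariant. Moreover
$|\varphi-1|\le\lim\delta$, so $|\varphi-1|^3$ is summable by
Eq.~\eqref{l3}. Therefore $\mathcal B[\varphi]\ge\beta$, and Fatou's
lemma gives the second claim. $\square$

\textit{Lower bound.} Fix a small $\theta>0$ and a large $\kappa_0$.
Choose $\ell$ to be a power of two with
$\kappa_0\le\eta\mathcal V<8\kappa_0$. It suffices to treat subsequences
along which $\eta\mathcal V$ has a limit $\kappa$.

In a translation invariant state,
$\langle\mathcal K+\mathcal T\rangle\le C\mathcal V\langle g^0_y\rangle$.
Indeed, a bounded number of exchanges moves any triple of $\mathcal T$
into one star. The cube contains $(1-o(1))\mathcal V$ stars. For small
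$\eta$, it follows that $\mathcal V\omega(\eta^2\xi,\zeta)$ is at least
the minimum over $N$ of the lowest eigenvalue of
\begin{equation}\label{cube}
(1-\theta)\mathcal G+c\theta(\mathcal K+\mathcal T)
+\gamma'\mathcal P-\eta^2\xi N,
\end{equation}
where $\gamma'=(1+o(1))\gamma$.

We first dispose of large $N$. Let $c'$ be a small constant. If
$4\le N\le c'\theta/\eta$, then Eqs.~\eqref{pair} and \eqref{three}
bound the operator \eqref{cube} below by
\[
\mathcal V^{-2}\big(c\theta N^3-C\kappa N^2-C\kappa^2|\xi|N\big).
\]
This is positive once $N$ exceeds some $N_0$ that does not depend on
$\eta$. If $N>c'\theta/\eta$, use $\mathcal P\le CN$ instead. The
negative terms are then $O(\eta N)$, while Eq.~\eqref{three} supplies at
least $c\theta^3\kappa^{-2}N$. So the operator is again positive for
small $\eta$.

For $N\le N_0$ the lowest state may be taken nonnegative, and the
constant function shows that its energy is at most $O(\mathcal V^{-2})$.
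Equation~\eqref{pair} then gives
$\langle\mathcal K\rangle=O(\mathcal V^{-2})$, and Lemma~\ref{l:few}
applies. Thus $\liminf\eta^{-3}\omega$ is at least the minimum over
$N\ge0$ of
\[
(1-\theta)\beta\frac{N(N-1)(N-2)}{\kappa^3}
+15\sigma\frac{N(N-1)}{\kappa^2}-\xi\frac N\kappa .
\]
Put $\varrho=N/\kappa$, and let $\kappa_0\to\infty$ and then
$\theta\to0$. This proves Eq.~\eqref{limit} and Theorem~\ref{t:tri}.
$\square$

\section{Conclusion}
\label{sec:con}

For $zV>U$ and small hopping, each CDW plateau $(m,0)$ of the EBH model
ends continuously on the particle side. For $m\ge2$ it also ends
continuously on the hole side when $zV/U>r_{m-1}$. The transition into
CDW II is therefore not of first order throughout $zV>U$, contrary to
the strong coupling arguments of Refs.~\cite{sengupta,xi}. Below the
threshold, the plateau ends before the one-hole gap closes. The cause is
an attraction of order $t^2/V$ between holes, and domain walls play no
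part. On the cubic lattice the two regimes are joined by the tricritical
equation of state \eqref{eos}.

On the square lattice, the jump seen at $zV/U=1.2$ in
Ref.~\cite{sengupta} lies on the attractive side of the threshold. The
value $zV/U=1.5$ of Ref.~\cite{ohgoe2d} lies on the repulsive side for
all $n$, so the transitions left undecided there are continuous at small
$t$. Their steepening as $t$ decreases is explained by the scale $t^2/V$
in Eq.~\eqref{law}.

Three points remain open. We have no numerical value for the allowed
range of $t$, so our results do not decide the particular point $U=40t$,
$V=9t$ simulated in Ref.~\cite{xi}, where $zV/U=1.35$. Below the
threshold, the density jump is proved only in the scaling limit of
Theorem~\ref{t:tri}, and not at fixed couplings. Finally, we have
determined the density of the doped phase near the plateaus, but have
not proved that this phase is a supersolid.

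\end{document}
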